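\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newcommand\M{\mathcal{M}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathcal{C}}
\newcommand\HH{\mathcal{H}}
\newcommand\D{\mathcal{D}}
\newcommand\F{\mathcal{F}}
\newcommand\W{\mathcal{W}}
\newcommand\dd{\mathrm{d}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Op{Op}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Riemannian random waves\\ beyond the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Gaussian combinations of an arbitrary set of $m$ Laplace eigenfunctions with frequencies in $[\lambda,\lambda+1]$, on a closed manifold of dimension $d$ with Anosov geodesic flow. Berry's conjecture concerns the case $m=1$, while the pointwise Weyl law only reaches full spectral windows with $m\gg\lambda^{d-1}/\log\lambda$. We prove that if $m=\lambda^{d-1-o(1)}$, then almost surely the wave, rescaled around a uniform random point, converges in distribution to Berry's field. We deduce a Nazarov--Sodin law and, for analytic metrics, the equidistribution of nodal volume. These asymptotics persist, up to an arbitrarily small error, in windows of polynomially small width. On every closed hyperbolic surface we go down to $m=\lambda^{1/2+\eps}$, that is, to windows of width $\lambda^{-1/2+\eps}$. There, almost surely, each solution of the planar Helmholtz equation is approximated around a positive proportion of the points, and the wave has at least $c\lambda^2$ nodal domains.
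\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Berry \cite{Be77} predicted that a high energy eigenfunction of a chaotic system looks, at the scale of its wavelength, like an isotropic Gaussian field. In the formulation of \cite{ABL,In21}, a single eigenfunction of a negatively curved manifold, rescaled around a uniform random point, should converge in distribution to that field. This conjecture is open. Riemannian random waves \cite{Ze09} replace the eigenfunction by a Gaussian combination of all the eigenfunctions in a spectral window. The narrower the window, the closer the model is to the conjecture.

For windows of width $\lambda^\tau$ with $\tau>0$, Gass \cite{Ga} proved that almost every realization of the model satisfies Berry's prediction, and deduced the almost sure equidistribution of its nodal set. He left open the case of width $1$ on manifolds without conjugate points. In that case the mean and the variance of the nodal volume are studied in \cite{Ze09,CH20,ST26}. All these works rest on the pointwise Weyl law. Its best known remainder in negative curvature, due to B\'erard \cite{Ber77} and, off the diagonal, to Keeler \cite{Ke}, determines the covariance as long as the width is much larger than $1/\log\lambda$. A narrower window involves the wave group at times exceeding every multiple of the Ehrenfest time, which is of order $\log\lambda$. It is not even known whether a given window of that kind contains an eigenvalue.

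In this article we treat much narrower windows, and in fact arbitrary sets of eigenfunctions, under the sole assumption that they are numerous enough. We give up pointwise control of the covariance, since control in measure is all that a random base point can see. Weak convergence for such sets follows from the large deviation bound of Anantharaman and Rivi\`ere \cite{AR12}. It has no local consequence, because it allows the wave to live on a well distributed set of vanishing volume. Our main task is to exclude this concentration, at all scales down to the wavelength.

Several ideas come from earlier work. The use of a random base point follows \cite{Bo14,Ga}. Ledrappier and Lindenstrauss \cite{LL03} showed that an invariant measure of dimension larger than $2$ on the unit tangent bundle of a surface has an absolutely continuous projection. We use a version of this fact in the spirit of the averaging lemmas of \cite{GLPS}. Counting orbit segments, and combining the count with an uncertainty principle, is the strategy of Anantharaman and Nonnenmacher \cite{An08,AN07}. Our Hilbert--Schmidt arguments are of the type used in \cite{DS89,FS17}. The new step is a covering argument in time, which shows that the mass of a large set of eigenfunctions cannot be concentrated even when the scale of concentration varies from point to point.

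\subsection{Geometric and probabilistic framework}

\subsubsection{Conventions}

The letters $c,C$ stand for positive constants that depend neither on the chosen set of eigenfunctions nor on the Gaussian coefficients. We write $B_R$ for the Euclidean ball of radius $R$ centered at $0$, $|E|$ for Lebesgue measure, and $\sigma(b)$ for $\int b\,\dd\sigma$. Limits are taken as the frequency tends to infinity.

\subsubsection{Geometric framework}

Let $\M$ be a smooth closed connected Riemannian manifold of dimension $d\geq2$, and let $\mu$ be its normalized volume. We denote by $\pi:S^*\M\to\M$ the unit cotangent bundle, by $L$ its Liouville probability measure, and by $G^t$ the geodesic flow. \emph{We assume throughout that $G^t$ is Anosov}, as is the case in negative curvature. A hyperbolic surface has $d=2$ and curvature $-1$. We fix any real orthonormal basis $(\varphi_n)$ of $L^2(\mu)$ with $\Delta\varphi_n=-\lambda_n^2\varphi_n$ and $0=\lambda_0\le\lambda_1\le\cdots$.

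A \emph{cluster} is a nonempty set $W$ of indices whose frequencies all lie in $[\lambda,\lambda+1]$, where $\lambda=\lambda_W:=\min_{n\in W}\lambda_n\geq3$. Its cardinality $m$ is $O(\lambda^{d-1})$ by Weyl's law. Its \emph{deficiency} is
\[\delta(W):=\min\{\delta\geq0:\ m\geq\lambda^{d-1-\delta}\}.\]
A sequence of clusters is \emph{subpolynomial} if $\lambda_W\to\infty$ and $\delta(W)\to0$.

Deficiency $\delta$ corresponds to windows of width $\lambda^{-\delta}$. Indeed, if the frequency axis is cut into such windows, those with fewer than $\lambda^{d-1-\delta}/\log\lambda$ eigenvalues contain a vanishing proportion of the spectrum.

\subsubsection{Probabilistic model}

Let $(a_n)$ be independent standard Gaussian variables under $\PP_a$, and let $X$ be an independent point with law $\mu$ under $\PP_X$. Choose isometries $I_x:\R^d\to T_x\M$ measurably in $x$, and put $\Phi_x=\exp_x\circ I_x$. To a cluster $W$ we attach
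\[f_W:=\frac1{\sqrt m}\sum_{n\in W}a_n\varphi_n\qquad\text{and}\qquad g_W^x(v):=f_W\big(\Phi_x(v/\lambda)\big),\quad v\in\R^d.\]
Let $\mathcal E\subset\CC^\infty(\R^d)$ be the closed subspace of real solutions of $\Delta u+u=0$. \emph{Berry's field} $g_\infty$ is the centered Gaussian element of $\mathcal E$ whose covariance at $(v,v')$ is the mean of $\cos\langle\xi,v-v'\rangle$ over the unit sphere.

Almost sure statements refer to a fixed deterministic family $\W$ of clusters such that the number of $W\in\W$ with $\lambda_W\le\lambda$ grows at most polynomially. The main example is the family of \emph{all} clusters made of consecutive indices.

\subsection{Statement of the results and plan of the proofs}

Our first result is a Salem--Zygmund theorem for all windows of width $\lambda^{-o(1)}$ that contain enough eigenvalues.

\begin{theorem}\label{thm.clt}
$\PP_a$-almost surely, along every subpolynomial sequence in $\W$, the pair $(X,g_W^X)$ converges in distribution under $\PP_X$, in $\M\times\CC^\infty(\R^d)$, to $(X,g_\infty)$ with $g_\infty$ independent of $X$.
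\end{theorem}

Some hypothesis on the flow is needed. On the round two-sphere, let $W$ consist of the $o(\lambda)$ harmonics of a given degree with the largest angular momenta. Then $g_W^X$ tends to $0$.

We turn to nodal sets. By the Faber--Krahn inequality, there is $v_d>0$ such that all bounded nodal domains of elements of $\mathcal E$ have volume at least $2v_d$. Let $N(f_W)$ be the number of nodal domains of $f_W$ of volume at least $v_d\lambda^{-d}$. Let $c_{NS}>0$ be the mean number of bounded nodal domains of $g_\infty$ per unit volume \cite{NS16}.

\begin{theorem}\label{thm.nodal}
$\PP_a$-almost surely, along every subpolynomial sequence in $\W$,
\[\lambda^{-d}N(f_W)\longrightarrow c_{NS}\Vol(\M).\]
If $\M$ is real analytic, then in addition, for every continuous function $\psi$ on $\M$,
\[\frac1\lambda\int_{\{f_W=0\}}\psi\,\dd\HH^{d-1}\longrightarrow c_d\int_\M\psi\,\dd\!\Vol,\qquad c_d:=\frac{\Gamma(\frac{d+1}2)}{\sqrt{\pi d}\;\Gamma(\frac d2)}.\]
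\end{theorem}

Since no rate is imposed on $\delta(W)\to0$, this has a consequence for polynomially narrow windows.

\begin{corollary}\label{cor.poly}
For every $\eta>0$ there is a deterministic $\delta>0$ such that, almost surely, all but finitely many $W\in\W$ with $m\geq\lambda^{d-1-\delta}$ satisfy
\[\big|\lambda^{-d}N(f_W)-c_{NS}\Vol(\M)\big|\le\eta,\]
and, if $\M$ is real analytic, $\big|\lambda^{-1}\HH^{d-1}(\{f_W=0\})-c_d\Vol(\M)\big|\le\eta$.
\end{corollary}

Our main quantitative result concerns hyperbolic surfaces. On a logarithmic scale, it covers half of the distance between a unit window and a single eigenfunction.

\begin{theorem}\label{thm.surface}
Let $\M$ be a closed hyperbolic surface and let $\delta<1/2$. For all $u\in\mathcal E$, $k\geq0$ and $R,\eta>0$ there is $c>0$ such that, almost surely, all but finitely many $W\in\W$ with $m\geq\lambda^{1-\delta}$ satisfy
\[\PP_X\big(\|g_W^X-u\|_{\CC^k(B_R)}<\eta\big)\geq c.\]
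In particular, there is $c'>0$ such that almost surely all but finitely many of them satisfy
\[N(f_W)\geq c'\lambda^2.\]
\end{theorem}

The order $\lambda^2$ is that of Courant's upper bound for eigenfunctions. The surface need not be arithmetic or generic, and the eigenfunctions are not assumed to equidistribute.

These results do not prove Berry's conjecture. Moreover, for a fixed $\delta>0$ we do not show that the limit is exactly $g_\infty$. We also give no upper bound for the number of domains smaller than $v_d\lambda^{-d}$.

The deterministic part of the proof is in Section \ref{sec.weyl}. We attach to $W$ an almost invariant probability measure $p$ on $S^*\M$, with density at most about $\lambda^{\delta(W)}$. A point is \emph{heavy} if some tube of radius $r$ around its orbit carries about $1/r$ times its fair share of $p$. Visiting a heavy point constrains an orbit during a time interval of length about $\log(1/r)$. By selecting among these intervals, we show that the orbits which are often heavy fill a polynomially small volume. The density bound, or an uncertainty principle on hyperbolic surfaces, then forces part of the mass to be non-heavy. The projection of that part to $\M$ is compact in $L^2$, and this bounds the covariance of $g_W^x$ from below. Section \ref{sec.clt} deduces Theorems \ref{thm.clt} and \ref{thm.surface}, and Section \ref{sec.nodal} deals with nodal sets. Three technical lemmas are proved in the appendices.

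\section{A local Weyl law for clusters}\label{sec.weyl}

We fix $\eps\in(0,1/4)$ and write
\[h=1/\lambda,\qquad \ell=\log\lambda,\qquad \varsigma=h^{1/2-\eps}.\]
Let $t_0\le1/10$ be smaller than a quarter of the injectivity radius. Let $\theta\in\CC_c^\infty(-t_0,t_0)$ be an even probability density with $\widehat\theta\geq0$. Then $\widehat\theta\geq1/2$ on $[-2,2]$.

\subsection{The phase space measure}

A \emph{local operator} is a finite sum $P=\sum_\beta c_\beta(x)(h\partial)^\beta$ whose coefficients are real, smooth, independent of $h$ and compactly supported in a chart. We set
\[k_P(x):=\frac1m\sum_{n\in W}\big(P\varphi_n(x)\big)^2,\qquad b_P(x,\xi):=\Big|\sum_\beta c_\beta(x)(i\xi)^\beta\Big|^2.\]
Thus $k_P(x)$ is the variance of $Pf_W(x)$. For a bounded function $V$ on $\R^d$, we let $V_\varsigma$ be its convolution with a fixed even nonnegative mollifier at scale $\varsigma$. We view $V$ and $V_\varsigma$ as functions on the chart of $P$. A family of functions $b$ on $S^*\M$ is \emph{$\varsigma$-smooth} if $\|b\|_{\CC^k}\le C_k\varsigma^{-k}$ for every $k$.

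\begin{lemma}\label{lem.p}
To each cluster of large frequency one can attach a probability measure $p$ on $S^*\M$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $p\le C\lambda^{\delta(W)+2\eps}L$.
\item $p(b\circ G^t)=p(b)+O(h^\eps)$, uniformly for $|t|\le1$ and $b$ in a $\varsigma$-smooth family.
\item Along a subpolynomial sequence, $p$ converges weakly to $L$.
\item Let $P$ be a local operator and assume $\delta(W)\le\delta<1/2-\eps$. Uniformly over Borel functions $V$ with $|V|\le1$,
\[\int Vk_P\,\dd\mu=p(V_\varsigma b_P)+o(1).\]
\item Let $\M$ be a hyperbolic surface. If $A,A'$ are Borel sets depending on $W$, with $p(A)\to1$ and $\liminf p(A')>0$, then $m=O\big(\lambda^{1+10\eps}L(A)L(A')\big)$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{app.semi}. No other property of eigenfunctions is used in this section. We will use (ii) in the following form.

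\begin{lemma}\label{lem.orbit}
There is a random sequence $(z_k)_{k\in\mathbb Z}$ in $S^*\M$ such that each $z_k$ has law $p$ and, with probability tending to $1$,
\[\dist(G^1z_k,z_{k+1})\le\varsigma\qquad\text{for all }|k|\le\ell.\]
\end{lemma}

\begin{proof}
Let $E$ be closed and let $E'$ be its $\varsigma$-neighborhood. Choose $b$ with $\one_E\le b\le\one_{E'}$, in a $\varsigma$-smooth family that does not depend on $E$. By (ii), $G^1_*p(E)\le p(E')+Ch^\eps$. By Strassen's theorem \cite{St65}, there is a pair $(z,z')$ with both marginals $p$ such that $\dist(G^1z,z')\le\varsigma$ outside an event of probability $Ch^\eps$. Take the stationary Markov chain whose consecutive pairs have this law, and note that $\ell h^\eps\to0$.
\end{proof}

\subsection{Non-concentration estimates}

Fix $\alpha\in(0,1)$ and an integer $j_0\geq1$. Let $\mathsf T(z,r)$ be the open $r$-neighborhood of $\{G^tz:|t|\le1\}$. Its Liouville measure is $O(r^{2d-2})$. We define the sets of \emph{heavy} and \emph{diffuse} points by
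\[H_j:=\big\{z:\ p(\mathsf T(z,e^{-j}))>e^{\alpha j}e^{-(2d-2)j}\big\},\qquad \D:=S^*\M\setminus\bigcup_{j\geq j_0}H_j.\]
For $z\notin\D$, let $j(z)$ be the least integer $j\geq j_0$ with $z\in H_j$. By Lemma \ref{lem.p}(i),
\begin{equation}\label{eq.jmax}
\alpha\,j(z)\le(\delta(W)+2\eps)\ell+C.
\end{equation}

An \emph{itinerary} $\F$ is a set of pairs of integers $(k,j)$, with distinct values of $k$, such that $|k|\le\ell$, $j\geq j_0$ and $s(\F):=\sum_{(k,j)\in\F}j\le5\ell$. We denote its cardinality by $q(\F)$ and put
\[Y(\F):=\big\{y:\ \dist(G^ky,H_j)\le e^{-j}\ \text{ for all }(k,j)\in\F\big\}.\]

\begin{lemma}\label{lem.count}
There are constants $c_0,C_0>0$ and an integer $\kappa\geq1$, depending only on $\M$, with $\kappa=1$ for hyperbolic surfaces, such that the following holds. Attach to each pair $(k,j)$ the time interval $I(k,j)=[k-\kappa j,k+\kappa j]$.
\begin{enumerate}[label=(\alph*)]
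\item We have $L(H_j)\le C_0e^{-\alpha j}$. If the intervals of an itinerary $\F$ are pairwise disjoint, then $L(Y(\F))\le C_0^{q(\F)+1}e^{-\alpha s(\F)}$.
\item Let $\M$ be a hyperbolic surface, $\F$ any itinerary and $T\geq1$ an integer. The $c_0e^{-T}$-neighborhood of $Y(\F)$ has Liouville measure at most
\[C_0^{q(\F)+1}\exp\Big((2-\alpha)s(\F)-\Big|[-T,T]\cap\bigcup_{(k,j)\in\F}I(k,j)\Big|\Big).\]
\end{enumerate}
\end{lemma}

This is proved in Appendix \ref{app.count}. An itinerary has $q\le5\ell/j_0$ elements, and at most $\binom{\lfloor2\ell+1\rfloor}{q}\binom{\lfloor5\ell\rfloor}{q}$ itineraries have exactly $q$ elements. From now on we take $j_0$ so large, in terms of $\eps$, that for large $\lambda$
\begin{equation}\label{eq.itin}
\sum_\F C_0^{q(\F)+1}\le\lambda^\eps.
\end{equation}
We also use an elementary fact. Suppose that no member of a finite family of closed intervals is contained in the union of the others, and number the intervals from left to right. Then those with odd index are pairwise disjoint, and so are those with even index.

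\begin{theorem}\label{thm.diffuse}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Let $\eta>0$ and $\alpha=1/2$. If $\eps$ is small enough, then $\liminf p(\D)\geq1-\eta$ along every subpolynomial sequence.
\item Let $\M$ be a hyperbolic surface and $\delta<1/2$. If $\eps$ is small enough and $\alpha=1-\eps$, then $\liminf p(\D)>0$ along every sequence of clusters with $\delta(W)\le\delta$ and $\lambda\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Let $\Lambda\geq2$ be a Lipschitz constant for $G^1$. Put $c_1=1/(8\log\Lambda)$ and $T=\lfloor c_1\ell\rfloor$. On the event of Lemma \ref{lem.orbit},
\[\dist(G^kz_0,z_k)\le\Lambda^k\varsigma\le h^{1/8}\qquad(1\le k\le T).\]
For small $\eps$, inequality \eqref{eq.jmax} gives $h^{1/8}\le e^{-j(z)}$ for all $z\notin\D$.

Suppose that $p(\D)\le1-\eta$ along a subsequence. The proportion of $k\in\{1,\dots,T\}$ with $z_k\notin\D$ has mean at least $\eta$. Hence it is at least $\eta/2$ with probability at least $\eta/2$. In that case the union of the intervals $I(k,j(z_k))$ has length at least $\eta T/2$, and some pairwise disjoint ones have total length at least $\eta T/4$. These form an itinerary $\F$ with $s(\F)\geq\eta T/(8\kappa)$, and $z_0\in Y(\F)$ on the event of Lemma \ref{lem.orbit}.

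Let $A$ be the union of the sets $Y(\F)$ over all such itineraries. We have shown that $p(A)\geq\eta/2-o(1)$. On the other hand, Lemmas \ref{lem.p}(i) and \ref{lem.count}(a) and \eqref{eq.itin} give
\[p(A)\le C\lambda^{\delta(W)+3\eps-c_1\eta/(16\kappa)},\]
which tends to $0$ if $\eps$ is small. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
In this proof the constants in $O(\eps)$ are absolute. Put $T=\lfloor(1/2-2\eps)\ell\rfloor$ and $J=[-T,T]$. For small $\eps$, \eqref{eq.jmax} gives $j(z)\le T$ for all $z\notin\D$.

Suppose that $p(\D)\to0$ along a subsequence. We may assume that the law of $j(z)/\ell$ under $p$ converges. Let $\rho\in[0,1/2]$ be the largest point in the support of the limit. The set $A'=\{z\notin\D: j(z)\geq(\rho-\eps)\ell\}$ satisfies, by Lemma \ref{lem.count}(a),
\begin{equation}\label{eq.Aprime}
\liminf p(A')>0,\qquad L(A')\le\lambda^{-\rho+O(\eps)}.
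\end{equation}
We are going to construct a set $A$ such that
\begin{equation}\label{eq.A}
p(A)\to1,\qquad L(A)\le\lambda^{-(1-\rho)/3+O(\eps)}.
\end{equation}

Put $r=(\rho+\eps)\ell$ and $J'=[-T+r/2,T-r/2]$. Call an integer $k\in J'$ \emph{usable} if $z_k\notin\D$ and $j(z_k)\le r$. By Markov's inequality, with probability tending to $1$, all but $\eps\ell$ integers of $J'$ are usable. We work on this event, intersected with the event of Lemma \ref{lem.orbit}.

The shadowing theorem for Anosov flows, in its Lipschitz form \cite[Section 1.5]{Pi99}, provides a point $y$ and times $\tau_k$, $|k|\le T$, with
\[\tau_0=0,\qquad|\tau_{k+1}-\tau_k-1|\le C\varsigma,\qquad\dist(G^{\tau_k}y,z_k)\le C\varsigma.\]
Hence $\dist(G^ky,z_k)\le C\ell\varsigma=o(e^{-T})$. Consequently, if an itinerary $\F$ consists of pairs $(k,j(z_k))$ with $k$ usable, then $y\in Y(\F)$, and $z_0$ lies in the $c_0e^{-T}$-neighborhood of $Y(\F)$. Define the \emph{gain} of an itinerary by
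\[\gamma(\F):=\Big|J\cap\bigcup_{(k,j)\in\F}I(k,j)\Big|-s(\F).\]

Let $U$ be the union of the sets $I(k,j(z_k))\cap J$ over usable $k$. Choose a minimal family $\F_0$ of these pairs for which the union is still $U$. Split it into its odd and even parts $\F_1$ and $\F_2$. Within each part the sets $I\cap J$ are disjoint, and the three families are itineraries. Since $|I(k,j)|=2j$,
\[\gamma(\F_0)=|U|-s(\F_0),\qquad \gamma(\F_1)+\gamma(\F_2)=s(\F_0)-\sum_{(k,j)\in\F_0}|I(k,j)\setminus J|.\]
By minimality, at most one interval of $\F_0$ sticks out at a given end of $J$. Its center lies in $J'$. So it sticks out by at most $r/2$, and it covers the component of $J\setminus J'$ at that end, which has length $r/2$. Therefore
\[\gamma(\F_0)+\gamma(\F_1)+\gamma(\F_2)\geq|U\cap J'|\geq2T-r-\eps\ell-2\geq(1-\rho-7\eps)\ell.\]
Thus one of the three gains is at least $(1-\rho-7\eps)\ell/3$. Let $A$ be the union of the $c_0e^{-T}$-neighborhoods of $Y(\F)$ over all itineraries with at least this gain. Then $z_0\in A$, so $p(A)\to1$. The bound on $L(A)$ in \eqref{eq.A} follows from Lemma \ref{lem.count}(b), from \eqref{eq.itin}, and from $(1-\alpha)s(\F)\le5\eps\ell$.

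We now apply Lemma \ref{lem.p}(v) to the pairs $(A,A)$ and $(A,A')$. Since $m\geq\lambda^{1-\delta}$, we obtain from \eqref{eq.Aprime} and \eqref{eq.A} that
\[\delta\geq\frac{1-\rho}3+\max\Big(\frac{1-\rho}3,\rho\Big)-O(\eps)\geq\frac12-O(\eps).\]
The last inequality holds because the expression in $\rho$ is smallest at $\rho=1/4$. For small $\eps$ this contradicts $\delta<1/2$.
\end{proof}

\subsection{Lower bound for the covariance}

For a measure $\sigma$ on $S^*\M$, put $\Theta\sigma=\int\theta(t)\,G^t_*\sigma\,\dd t$. We define $\nu_W:=\Theta^2(\one_\D\,p)$. This measure has total mass $p(\D)$ and satisfies $\nu_W\le\Theta^2p$.

\begin{lemma}\label{lem.average}
Every sequence of clusters with $\lambda\to\infty$ has a subsequence along which $\nu_W$ converges weakly to a measure of the form $\nu=\int_\M\nu_x\,\dd\mu(x)$, where $\nu_x$ is a finite measure on $S_x^*\M$. Along this subsequence, for each smooth $b$, the density of $\pi_*(b\,\nu_W)$ converges in $L^2(\mu)$ to $x\mapsto\nu_x(b)$. If $\M$ is a hyperbolic surface, then $\nu_x$ has no atom for almost every $x$.
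\end{lemma}

The proof is in Appendix \ref{app.average}.

\begin{theorem}\label{thm.lower}
Assume that $\delta(W)\le\delta<1/2-\eps$. Along the subsequence of Lemma \ref{lem.average}, for every local operator $P$,
\[\int_\M\big(\nu_x(b_P)-k_P(x)\big)_+\,\dd\mu(x)\longrightarrow0.\]
\end{theorem}

\begin{proof}
The functions $V_\varsigma b_P$ with $0\le V\le1$ are nonnegative and form a $\varsigma$-smooth family. By Lemma \ref{lem.p}(iv) and (ii), uniformly in $V$,
\[\int Vk_P\,\dd\mu=\Theta^2p\,(V_\varsigma b_P)+o(1)\geq\nu_W(V_\varsigma b_P)+o(1).\]
By Lemma \ref{lem.average}, the right-hand side equals $\int V_\varsigma(x)\nu_x(b_P)\,\dd\mu(x)+o(1)$. Mollifications of a fixed integrable function converge in $L^1$, so we may replace $V_\varsigma$ by $V$, again uniformly. We conclude by taking for $V$ the indicator of $\{x:\nu_x(b_P)>k_P(x)\}$.
\end{proof}

Let $L_x$ be the uniform probability measure on $S^*_x\M$.

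\begin{corollary}\label{cor.weyl}
Along every subpolynomial sequence, $k_P$ converges to $x\mapsto L_x(b_P)$ in $L^1(\mu)$ for every local operator $P$. In particular $\frac1m\sum_{n\in W}\varphi_n^2\to1$ in $L^1(\mu)$.
\end{corollary}

\begin{proof}
Fix $\eta>0$, choose the parameters as in Theorem \ref{thm.diffuse}(1), and apply Lemma \ref{lem.average} to an arbitrary subsequence. The limit $\nu$ has mass at least $1-\eta$, and $\nu\le L$ by Lemma \ref{lem.p}(iii). So Theorem \ref{thm.lower} gives
\[\limsup\int\big(L_x(b_P)-k_P(x)\big)_+\dd\mu\le\eta\sup_{S^*\M}b_P.\]
Since $\eta$ is arbitrary, this integral tends to $0$. Finally $\int k_P\,\dd\mu\to L(b_P)$, by (iii) and by (iv) with $V=1$.
\end{proof}

\begin{remark}
Corollary \ref{cor.weyl} has a consequence for individual eigenfunctions. For each $\eta>0$ there is $\delta>0$ such that, for large $\lambda$ and \emph{every} Borel set $E\subset\M$, at most $2\lambda^{d-1-\delta}$ eigenfunctions with frequency in $[\lambda,\lambda+1]$ satisfy $|\int_E\varphi_n^2\,\dd\mu-\mu(E)|>\eta$. Otherwise the indices with a deviation of a given sign would form a subpolynomial sequence violating the corollary.
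\end{remark}

\section{Salem--Zygmund theorems for clusters}\label{sec.clt}

\subsection{Tightness and concentration estimates}

\begin{lemma}\label{lem.conc}
As $\lambda\to\infty$, the laws of $g_W^X$ under $\PP_a\otimes\PP_X$ are tight in $\CC^\infty(\R^d)$, and their limits are carried by $\mathcal E$. Let $F(x,g)$ be bounded, continuous, and Lipschitz in $g$ for one of the seminorms $\CC^k(B_R)$, uniformly in $x$. Then almost surely, as $W$ runs through the clusters of $\W$ with $\delta(W)\le1/2$,
\[\E_X[F(X,g_W^X)]-\E_a\E_X[F(X,g_W^X)]\longrightarrow0\qquad\text{and}\qquad\|f_W\|_{L^2}\longrightarrow1.\]
\end{lemma}

\begin{proof}
Let $f$ be any combination of the $\varphi_n$ with $n\in W$. Elliptic estimates give $\|(h\nabla)^jf\|_{L^2}\le C_j\|f\|_{L^2}$. The Sobolev embedding on $B_{R+1}$ and Fubini's theorem then give, for large $\lambda$,
\begin{equation}\label{eq.sob}
\E_X\big[\|f\circ\Phi_X(h\,\cdot)\|^2_{\CC^k(B_R)}\big]\le C_{k,R}\|f\|_{L^2}^2.
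\end{equation}
Since $\E_a\|f_W\|_{L^2}^2=1$, tightness follows. The rescaled metrics converge to the Euclidean one, and $\|(h^2\Delta+1)f_W\|_{L^2}\le Ch\|f_W\|_{L^2}$. So \eqref{eq.sob} also shows that the limits lie in $\mathcal E$.

By \eqref{eq.sob} again, $\E_X[F(X,g_W^X)]$ is a $Cm^{-1/2}$-Lipschitz function of $(a_n)_{n\in W}$. By Gaussian concentration, it deviates from its mean by more than $t$ with probability at most $2e^{-cmt^2}$. For $t\le1$, the same bound holds for $\|f_W\|^2_{L^2}=\frac1m\sum_{n\in W}a_n^2$. As $m\geq\lambda^{1/2}$ and $\W$ has polynomial growth, the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Identification of the limits}

Elements of $\mathcal E$ extend to entire functions. Hence their Taylor series at $0$ converge in $\CC^\infty(\R^d)$, and a law on $\mathcal E$ is determined by the law of the Taylor coefficients. We identify $S_x^*\M$ with the unit sphere of $\R^d$ by means of $I_x$. For a real finitely supported family $c=(c_\beta)$ and a finite measure $\sigma$ on the sphere, consider the quadratic forms
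\[\Sigma_W^x(c):=\E_a\Big[\Big(\sum_\beta c_\beta\partial^\beta g_W^x(0)\Big)^2\Big],\qquad\Sigma[\sigma](c):=\int\Big|\sum_\beta c_\beta(i\xi)^\beta\Big|^2\dd\sigma(\xi).\]

Fix a chart and an integer $K$. By \eqref{eq.sob}, the covariance matrix of $\big((h\partial)^\beta f_W(x)\big)_{|\beta|\le K}$ is locally bounded in $L^1$. To compare it with another matrix in $\mu$-measure, it is therefore enough to test a finite net of constant coefficient vectors. This is what Theorem \ref{thm.lower} and Corollary \ref{cor.weyl} do. Moreover, the derivatives $\partial^\beta g_W^x(0)$ are obtained from the $(h\partial)^\beta f_W(x)$ by a bounded matrix, which is induced by $I_x$ up to an error $O(h)$. We conclude that, for each $c$,
\begin{align}
\big(\Sigma[\nu_x](c)-\Sigma_W^x(c)\big)_+&\to0\quad\text{in measure, in the setting of Theorem \ref{thm.lower}},\label{eq.dom}\\
\Sigma_W^x(c)-\Sigma[L_x](c)&\to0\quad\text{in measure, along subpolynomial sequences}.\label{eq.conv}
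\end{align}

\begin{proof}[Proof of Theorem \ref{thm.clt}]
Given $X$, the Taylor coefficients of $g_W^X$ are centered Gaussian with covariance $\Sigma_W^X$. Those of $g_\infty$ have covariance $\Sigma[L_x]$, which does not depend on $x$. By \eqref{eq.conv} and Lemma \ref{lem.conc}, the stated convergence holds under $\PP_a\otimes\PP_X$ along every subpolynomial sequence. A countable family of functions $F$ as in Lemma \ref{lem.conc} determines convergence in distribution on $\M\times\CC^\infty(\R^d)$. On the almost sure event where that lemma holds for all of them, the convergence also holds under $\PP_X$, along all subpolynomial sequences in $\W$ at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.surface}]
Let $F(g)=(1-\|g-u\|_{\CC^k(B_R)}/\eta)_+$. By Lemma \ref{lem.conc}, it suffices to show that $\E_a\E_X[F(g_W^X)]$ does not tend to $0$ along any sequence of clusters with $\delta(W)\le\delta$ and $\lambda\to\infty$.

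Given such a sequence, take $\eps<1/2-\delta$ and $\alpha$ as in Theorem \ref{thm.diffuse}(2), and extract a subsequence as in Lemma \ref{lem.average}. Then $\nu\neq0$. After a further extraction, $(\nu_X,\Sigma_W^X,g_W^X)$ converges in law to a triple $(\sigma,\Sigma,g)$, the forms converging entry by entry. The measure $\sigma$ has the law of $\nu_X$, so with positive probability it is nonzero and has no atom. By \eqref{eq.dom}, $\Sigma\geq\Sigma[\sigma]$ almost surely. Passing to the limit in characteristic functions, we see that given $(\sigma,\Sigma)$, the field $g$ is a centered Gaussian element of $\mathcal E$ whose Taylor coefficients have covariance $\Sigma$.

We claim that this conditional law has full support in $\mathcal E$ when $\sigma$ is nonzero and has no atom. The support is a closed linear subspace. Let $\omega$ be a compactly supported real distribution that vanishes on it. Let $c^K$ be the coefficients of the functional obtained by applying $\omega$ to the Taylor polynomial of degree $K$. The Gaussian variables $\sum_\beta c^K_\beta\partial^\beta g(0)$ tend almost surely to $\omega(g)=0$, so their variances tend to $0$. Hence
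\[\int\big|\omega(e^{i\langle\xi,\cdot\rangle})\big|^2\dd\sigma(\xi)=\lim_{K\to\infty}\Sigma[\sigma](c^K)\le\lim_{K\to\infty}\Sigma(c^K)=0.\]
The analytic function $\xi\mapsto\omega(e^{i\langle\xi,\cdot\rangle})$ thus has infinitely many zeros on the circle, and so it vanishes on the whole circle. By the Fourier--Bessel expansion, real plane waves span a dense subspace of $\mathcal E$. Therefore $\omega$ vanishes on $\mathcal E$, and the claim follows from the Hahn--Banach theorem. It gives $\E[F(g)]>0$, as required.

For the last assertion, take $u(v)=J_0(|v|)$, $k=0$, $R=5$ and $\eta=1/10$. If $\|g_W^x-u\|_{\CC^0(B_5)}<\eta$, then $g_W^x$ is positive on $B_2$ and negative on $\partial B_4$. The nodal domain of $x$ then has area between $(4\pi-o(1))\lambda^{-2}$ and $(16\pi+o(1))\lambda^{-2}$. The central nodal domain of $u$ has radius less than $2.5$, so $v_2<4\pi$ and these domains are counted by $N(f_W)$. They cover a proportion at least $c$ of $\M$, so there are at least $c'\lambda^2$ of them.
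\end{proof}

\section{Almost sure asymptotics of nodal sets}\label{sec.nodal}

We fix coefficients $(a_n)$ in the almost sure events of Theorem \ref{thm.clt} and Lemma \ref{lem.conc}, and a subpolynomial sequence in $\W$. Almost surely $g_\infty(0)\neq0$ and, by Bulinskaya's lemma, $0$ is a regular value of $g_\infty$.

\subsection{Nodal domains}

Let $D_0$ be the nodal domain of $g_\infty$ that contains $0$. Every unbounded domain that meets $B_R$ contains a nodal domain of the restriction of $g_\infty$ to $\partial B_R$, and hence a critical point of this restriction. By stationarity and the Kac--Rice formula,
\[|B_R|\;\E\big[|D_0|^{-1}\one_{D_0\text{ unbounded}}\big]\le CR^{d-1}\qquad(R\geq1).\]
So almost surely $D_0$ is either bounded or of infinite volume. Moreover $c_{NS}=\E[|D_0|^{-1}]$.

Let $\mathsf v_W(x)$ be $\lambda^d$ times the volume of the nodal domain of $f_W$ containing $x$, with $\mathsf v_W=0$ on the nodal set. Then
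\[\lambda^{-d}N(f_W)=\Vol(\M)\;\E_X\big[\mathsf v_W(X)^{-1}\one_{\mathsf v_W(X)\geq v_d}\big].\]
Use Skorokhod's representation in Theorem \ref{thm.clt}. If $D_0$ is bounded, then $\mathsf v_W(X)\to|D_0|$, because regular zero sets are stable in $\CC^1$. If $|D_0|=\infty$, then $\mathsf v_W(X)\to\infty$, as one sees by exhausting $D_0$ by connected compact sets. Since $|D_0|\geq2v_d$, bounded convergence gives the first assertion of Theorem \ref{thm.nodal}.

\subsection{Uniform integrability of the nodal volume}

Assume now that $\M$ is real analytic. Let $B$ be the centered Euclidean ball of volume $1$, and put $Z_W(x)=\HH^{d-1}(\{g_W^x=0\}\cap B)$. The proof of the next lemma uses Jensen's formula along lines, as in \cite{DF88}.

\begin{lemma}\label{lem.ui}
We have $\lim_{t\to\infty}\limsup_{\lambda\to\infty}\E_X\big[(Z_W(X)-t)_+\big]=0$.
\end{lemma}

\begin{proof}
We may assume $\|f_W\|_{L^2}\le2$. Take finitely many analytic charts containing $[-3,3]^d$, such that the cubes $[-1/2,1/2]^d$ cover $\M$, and work in one of them. Each $\varphi_n$ with $n\in W$ extends holomorphically to a fixed complex neighborhood of $[-3,3]^d$, where it is bounded by $e^{C\lambda}$ \cite{DF88}. The same is then true of $f=f_W$.

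Fix a large constant $K$. Let $n_i(y)$ be the number of zeros of $f$ on the segment of half-length $2Kh$ centered at $y$ and parallel to the $i$-th axis. The area of a hypersurface is at most the sum of the areas of its coordinate projections, counted with multiplicity. So $Z_W(x)$ is at most a constant times the mean of $\sum_in_i$ over the cube of half-side $Kh$ centered at $x$. By convexity, it suffices to prove the statement for each $n_i$ on $[-3/4,3/4]^d$.

Fix a small $\tau>0$. Let $F$ be the restriction of $f$ to a line parallel to the $i$-th axis that meets $[-1,1]^d$. Put $w=\one_{[-2,2]}\log_+|F|$, and let $w^*$ be its Hardy--Littlewood maximal function. Call $s\in[-1,1]$ \emph{regular} if $|F(s)|\geq\tau$ and $w^*(s)\le1/\tau$. By Theorem \ref{thm.clt} and the maximal inequality, the non-regular points of $[-1,1]^d$ have measure at most $C\tau$ for large $\lambda$.

We claim that if $s$ is regular, then for all $r>0$,
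\begin{equation}\label{eq.jensen}
\#\big\{s'\in[-1,1]:\ |s'-s|\le r,\ F(s')=0\big\}\le C(\lambda r+1/\tau).
\end{equation}
For $r$ bounded below, this is Jensen's inequality in a fixed complex neighborhood of $[-1,1]$. For small $r$, the maximum principle on half-discs of fixed radius gives
\[\log|F(\zeta)|\le\mathcal Pw(\zeta)+C\lambda|\operatorname{Im}\zeta|\qquad(|\zeta-s|\le3r),\]
where $\mathcal Pw$ is the Poisson integral of $w$. The mean of $\mathcal Pw$ over this disc is at most $Cw^*(s)$. Jensen's formula at $s$, averaged over the radii in $[2r,3r]$, now gives \eqref{eq.jensen}.

Consider a line that has a regular point. By \eqref{eq.jensen}, $n_i\le C/\tau$ within distance $h/\tau$ of the regular set. Any other point lies in a complementary interval $I$ of that set with $|I|\geq h/\tau$. Applying \eqref{eq.jensen} at a regular endpoint of $I$, we get
\[\int_{I\cap[-3/4,3/4]}n_i\le Ch(\lambda|I|+1/\tau)\le C|I|.\]
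So these lines contribute at most $C\tau$ to the integral of $(n_i-C/\tau)_+$.

The remaining lines fill a subset $E$ of $[-1,1]^d$ with $|E|\le C\tau$. By Jensen's inequality, each of them has at most $C\lambda+C\log_+(1/\sup_{[-1,1]}|F|)$ zeros in $[-1,1]$. Their contribution is therefore at most $C|E|+Ch\int_E\log_+(1/|f|)$. Since $|f|\geq\tau$ somewhere in the cube, the Remez inequality for plurisubharmonic functions \cite{Br99} gives, for large $\lambda$,
\[\big|\{y\in[-1,1]^d:\ |f(y)|\le e^{-t\lambda}\}\big|\le Ce^{-ct}\qquad(t>0).\]
So this contribution is at most $C\tau\log(1/\tau)$. Letting $\tau\to0$ finishes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.nodal}]
As in \cite[Section 3]{Ga}, Fubini's theorem and the convergence of the rescaled metrics give
\[\frac1\lambda\int_{\{f_W=0\}}\psi\,\dd\HH^{d-1}=\Vol(\M)\,\E_X[\psi(X)Z_W(X)]+o\big(\E_X[Z_W(X)]\big).\]
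The nodal volume in $B$ is almost surely continuous at $g_\infty$. So $(X,Z_W(X))$ converges in law to $(X,Z_\infty)$, where $Z_\infty$ is the nodal volume of $g_\infty$ in $B$ and is independent of $X$. By Lemma \ref{lem.ui} the expectations converge, and $\E[Z_\infty]=c_d$ by the Kac--Rice formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.poly}]
The upper limit of either error over $\{W\in\W:\delta(W)\le\delta\}$ is a tail random variable. Hence it is almost surely equal to a constant $e(\delta)$. If $e(\delta)$ did not tend to $0$ with $\delta$, a diagonal extraction would almost surely produce a subpolynomial sequence contradicting Theorem \ref{thm.nodal}.
\end{proof}

\appendix

\section{Proof of the semiclassical estimates}\label{app.semi}

This appendix contains the proof of Lemma \ref{lem.p}. We use the semiclassical calculus for compactly supported symbols that lose a factor $\varsigma^{-1}$ per derivative; see \cite[Chapters 4 and 14]{Zw12} and \cite[Section 3]{DG14}. In this calculus, products and changes of quantization are given by the principal symbols up to $O(h^{2\eps})$ in operator norm. So is conjugation by $e^{it\sqrt{-\Delta}}$ for bounded $t$, away from the zero section, by Egorov's theorem. Supports of symbols are transported by the flow up to $O(h^\infty)$.

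\subsection{Construction of $p$ and proof of (i)--(iii)}

Take finitely many small charts, and cutoffs $\psi_\iota$ supported in them with $\sum_\iota\psi_\iota^2=1$. Write $\dd\mu=\mathsf j_\iota(y)\,\dd y$ in the chart $\iota$. For $w=(\iota,x,\xi)$ with $(x,\xi)\in\R^{2d}$, define the wave packet
\[e_w(y)=\psi_\iota(y)\,\mathsf j_\iota(y)^{-1/2}(\pi h)^{-d/4}\exp\Big(-\frac{|y-x|^2}{2h}+\frac{i\langle\xi,y\rangle}h\Big).\]
Let $\dd w$ denote summation over $\iota$ together with Lebesgue measure in $(x,\xi)$. By Plancherel's theorem, $(2\pi h)^{-d}\int|\langle u,e_w\rangle|^2\dd w=\|u\|^2_{L^2}$.

Let $\Omega$ be the set of $w$ such that $x$ lies in a fixed compact neighborhood of $\operatorname{supp}\psi_\iota$ in its chart, and $\big||\xi|_x-1\big|\le\varsigma$. Put $z(w)=(x,\xi/|\xi|_x)\in S^*\M$. The image of $\one_\Omega\,\dd w$ under this map is at most $C\varsigma L$. For a bounded function $b$ on $S^*\M$, let
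\[\Op^+(b)u=(2\pi h)^{-d}\int_\Omega b(z(w))\,\langle u,e_w\rangle\,e_w\,\dd w.\]
Then $0\le\Op^+(\one_A)\le1$ for every Borel set $A$. Eigenfunctions are localized on their energy shell at scale $\sqrt h$. Hence, for $n\in W$, the complement of $\Omega$ contributes $O(h^\infty)$ to the Plancherel formula for $\varphi_n$. So the positive measure
\[b\longmapsto\frac1m\sum_{n\in W}\langle\Op^+(b)\varphi_n,\varphi_n\rangle\]
has mass $1-O(h^\infty)$. We let $p$ be its normalization.

Let $b$ be $\varsigma$-smooth. Extend it homogeneously of degree $0$ near $S^*\M$, and multiply by a fixed cutoff in $|\xi|_x$. On the $\varphi_n$, the operator $\Op^+(b)$ agrees up to $O(h^\infty)$ with the anti-Wick quantization of this extension. Hence
\begin{equation}\label{eq.wigner}
p(b)=\frac1m\sum_{n\in W}\langle\Op_h(b)\varphi_n,\varphi_n\rangle+O(h^{2\eps}).
\end{equation}
Each term of the sum is invariant under conjugation of the operator by the wave group. So Egorov's theorem gives (ii).

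For (iii) we use \cite[Corollary 2.3 and Section 4.1]{AR12}. For every fixed smooth $b$ and every $\eta>0$, there is $c>0$ such that all but $O(\lambda^{d-1-c})$ eigenfunctions with frequency in $[\lambda,\lambda+1]$ satisfy $|\langle\Op_h(b)\varphi_n,\varphi_n\rangle-L(b)|\le\eta$. Along a subpolynomial sequence the exceptions number $o(m)$, and (iii) follows from \eqref{eq.wigner}.

For (i), let $w\in\Omega$. The packet $e_w$ is microlocalized within distance $\varsigma$ of $(x,\xi)$. Hence $\langle e^{it\sqrt{-\Delta}}e_w,e_w\rangle=O(h^\infty)$ for $C\varsigma\le|t|\le t_0$, and
\[\sum_{n\in W}|\langle\varphi_n,e_w\rangle|^2\le2\int\theta(t)e^{-it\lambda}\langle e^{it\sqrt{-\Delta}}e_w,e_w\rangle\,\dd t\le C\varsigma.\]
Therefore $p\le Cm^{-1}h^{-d}\varsigma^2L\le C\lambda^{\delta(W)+2\eps}L$.

\subsection{Proof of (iv)}

The operator $P^*V_\varsigma P$ has principal symbol $V_\varsigma b_P$. Also $b_P(x,\xi)=b_P(z(w))+O(\varsigma)$ on $\Omega$. As in \eqref{eq.wigner}, we get $\int V_\varsigma k_P\,\dd\mu=p(V_\varsigma b_P)+o(1)$, uniformly in $V$. It remains to treat $U=V-V_\varsigma$.

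Put $U_{nl}=\int U\,P\varphi_n\,P\varphi_l\,\dd\mu$ and $K(x,y)=\sum_n\widehat\theta(\lambda_n-\lambda)P\varphi_n(x)P\varphi_n(y)$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Big(\int Uk_P\,\dd\mu\Big)^2\le\frac1m\sum_{n\in W}U_{nn}^2&\le\frac4m\sum_{n,l}\widehat\theta(\lambda_n-\lambda)\,\widehat\theta(\lambda_l-\lambda)\,U_{nl}^2\\
&=\frac4m\iint U(x)U(y)K(x,y)^2\,\dd\mu(x)\dd\mu(y).
\end{align*}
The Hadamard parametrix gives the following standard description of $K$; see \cite[Chapter 3]{So14} and \cite{BGT07}. One has $K=O(\lambda^{d-1})$ everywhere. When $r=\dist(x,y)\geq h$,
\[K(x,y)=\lambda^{\frac{d-1}2}\sum_\pm e^{\pm i\lambda r}A_\pm(x,y)+O(h^\infty),\qquad|\partial^\beta A_\pm|\le C_\beta\,r^{-\frac{d-1}2-|\beta|},\]
and $A_\pm$ vanishes for $r\geq t_0$.

Split the kernel $\lambda^{1-d}K^2$ by a smooth dyadic partition in $|x-y|$. The piece $|x-y|\le Ch$ contributes $O(h)$. The piece $|x-y|\asymp s$ is the sum of three terms, with phases $0$ and $\pm2\lambda r$. Their amplitudes are $O(s^{1-d})$, and each derivative costs a factor $s^{-1}$.

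The term without oscillation contributes $O(s)$, which we use for $s\le\varsigma$. For $s\geq\varsigma$, we move the mollification from $V$ to the amplitude. The difference between the amplitude and its mollification is $O(\varsigma s^{-d})$ on a set of measure $O(s^d)$, so the contribution is $O(\varsigma)$.

For the oscillating terms, the mixed Hessian of the distance function has rank $d-1\geq1$. After rescaling by $s$, H\"ormander's $L^2$ estimate for oscillatory integral operators bounds their norm by $Cs(\lambda s)^{-1/2}\le C\sqrt h$.

There are $O(\ell)$ pieces. Hence $(\int Uk_P\,\dd\mu)^2\le C\lambda^\delta\varsigma\,\ell$, which tends to $0$ since $\delta<1/2-\eps$.

\subsection{Proof of (v)}

Write $\M=\Gamma\backslash\mathbb H^2$. Let $\chi(t)=\theta(|t|-\ell)e^{-i\lambda|t|}$ and $Q=\widehat\chi(\sqrt{-\Delta-1/4})$. For large $\lambda$ we have $\|Q\|\le2$, and $Q$ acts on each $\varphi_n$, $n\in W$, by a scalar of modulus at least $1/3$. We first show that
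\begin{equation}\label{eq.overlap}
|\langle Qe_w,e_{w'}\rangle|\le Ch^{1-4\eps}\qquad(w,w'\in\Omega).
\end{equation}

By the Selberg transform, the kernel of $Q$ is a fixed multiple of $\sum_{\gamma\in\Gamma}k(\dist(x',\gamma x))$, where
\[k(r)=\int_r^\infty\frac{\chi'(t)\,\dd t}{\sqrt{\cosh t-\cosh r}}.\]
This function vanishes for $r\geq\ell+t_0$, and it is $O(h^\infty)$ for $r\le\ell-1$ by integration by parts. For $r\geq\ell-2$, substitute $t=r+v$. The integral becomes
\[\lambda e^{-\ell/2}e^{-i\lambda r}\int_0^\infty e^{-i\lambda v}v^{-1/2}A_0(r,v)\,\dd v,\]
where $A_0$ has bounded support in $v$ and bounded derivatives. The last integral and its derivatives in $r$ are $O(\lambda^{-1/2})$. Since $e^{\ell}=\lambda$, we obtain $k(r)=e^{-i\lambda r}A_1(r)+O(h^\infty)$, where $A_1$ is supported in $[\ell-2,\ell+1]$ and has bounded derivatives. Only $O(\lambda)$ elements $\gamma$ occur, so the remainder is negligible.

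Lift the two packets to $\mathbb H^2$, with centers $z,z'\in S^*\mathbb H^2$. As $\|e_w\|_{L^1}\le C\sqrt h$, each $\gamma$ contributes $O(h)$. At distances larger than $1$, all derivatives of the distance function are uniformly bounded. Rescale both variables by $\sqrt h$ around the centers and integrate by parts. The contribution of $\gamma$ is then $O(h^\infty)$, unless the geodesic segment from $\pi z'$ to $\gamma\pi z$ starts within angle $C\varsigma$ of $z'$ and ends within angle $C\varsigma$ of $\gamma z$.

Two rays that start at angle $C\varsigma$ are at distance at most $2\eps\ell+C$ at time $\ell/2$. So the midpoint of such a segment is within $2\eps\ell+C$ of both $\pi G^{\ell/2}z'$ and $\gamma\pi G^{-\ell/2}z$. A ball of radius $R$ contains $O(e^R)$ points of a $\Gamma$-orbit. Therefore at most $C\lambda^{4\eps}$ elements $\gamma$ contribute, which proves \eqref{eq.overlap}.

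Let $\mathsf A=\Op^+(\one_A)$, $\mathsf A'=\Op^+(\one_{A'})$ and $S=\mathsf A'^{1/2}Q\mathsf A^{1/2}$. By \eqref{eq.overlap}, the Hilbert--Schmidt norm of $S$ satisfies
\[\|S\|_{HS}^2=(2\pi h)^{-4}\iint_{\Omega\times\Omega}\one_A(z(w))\one_{A'}(z(w'))\,|\langle Qe_w,e_{w'}\rangle|^2\,\dd w\,\dd w'\le C\lambda^{1+10\eps}L(A)L(A').\]
On the other hand, for $n\in W$,
\[\|S\varphi_n\|\geq\tfrac13\|\mathsf A'^{1/2}\varphi_n\|-2\|(1-\mathsf A^{1/2})\varphi_n\|,\]
and $(1-\mathsf A^{1/2})^2\le1-\mathsf A$. The triangle inequality for sums of squares over $W$ gives
\[m^{-1/2}\|S\|_{HS}\geq\tfrac13\sqrt{p(A')}-2\sqrt{1-p(A)}-o(1).\]
The right-hand side has a positive lower limit, and (v) follows.\qed

\section{Proof of the counting lemma}\label{app.count}

We prove Lemma \ref{lem.count}. For a compact time interval $I$, consider the Bowen ball
\[\mathcal B_\varrho(z,I)=\{y:\ \dist(G^ty,G^tz)\le\varrho\ \text{ for all }t\in I\}.\]
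Let $\mathcal J(z,I)$ be the unstable Jacobian of the flow along $\{G^tz:t\in I\}$. It is multiplicative over consecutive intervals. We use two classical facts, valid for each small enough $\varrho$ and uniformly in $z$ and $I$ \cite{BR75,FH19}.
\begin{itemize}
\item The volume lemma states that $L(\mathcal B_\varrho(z,I))\asymp\mathcal J(z,I)^{-1}$. It implies that $\mathcal J(\cdot,I)$ varies by a bounded factor on a Bowen ball.
\item There is an integer $\kappa$ such that each point of $\mathcal B_\varrho(z,[-\kappa j,\kappa j])$ lies within $Ce^{-j}$ of $\{G^tz:|t|\le1\}$.
\end{itemize}
On a hyperbolic surface one has $\mathcal J(z,I)=e^{|I|}$, $\kappa=1$ and $\|\dd G^t\|\le Ce^{|t|}$. We fix $\varrho$ so that these facts hold up to radius $3\varrho$.

Fix a constant $K$, and let $H_j^+$ be the $Ke^{-j}$-neighborhood of $\bigcup_{|t|\le1}G^tH_j$. For $y\in H_j^+$, the $Ce^{-j}$-neighborhood of $\{G^ty:|t|\le2\}$ contains a tube $\mathsf T(z,e^{-j})$ with $z\in H_j$. So its $p$-measure exceeds $e^{\alpha j}e^{-(2d-2)j}$. By Fubini's theorem, the mean of this $p$-measure over $y\sim L$ is $O(e^{-(2d-2)j})$. Markov's inequality gives
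\begin{equation}\label{eq.heavy}
L(H_j^+)\le Ce^{-\alpha j},
\end{equation}
which contains the first assertion of (a).

Let $J$ be the convex hull of the intervals of $\F$ in case (a), and let $J=[-T,T]$ in case (b). Call \emph{pieces} the intervals of $\F$ and the closures of the gaps that they leave in $J$. There are at most $2q(\F)+1$ pieces. For each piece $I$, choose a maximal set $E_I\subset Y(\F)$ that is $\varrho$-separated for the distance $\max_{t\in I}\dist(G^t\cdot,G^t\cdot)$. The balls $\mathcal B_{\varrho/3}(e,I)$, $e\in E_I$, are disjoint. If $I=I(k,j)$ and $K$ is large enough, they lie in $G^{-k}H_j^+$. By the volume lemma and \eqref{eq.heavy},
\begin{equation}\label{eq.piece}
\sum_{e\in E_I}\mathcal J(e,I)^{-1}\le\begin{cases}Ce^{-\alpha j}&\text{if }I=I(k,j),\\ C&\text{if $I$ is a gap.}\end{cases}
\end{equation}
The set $Y(\F)$ is covered by the cells $\bigcap_I\mathcal B_\varrho(e_I,I)$, where $e_I$ ranges over $E_I$. A nonempty cell is contained in $\mathcal B_{2\varrho}(y,J)$ for any of its points $y$.

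In case (a) the pieces tile $J$. So the measure of a cell is at most
\[C\prod_I\mathcal J(y,I)^{-1}\le C^{q(\F)+1}\prod_I\mathcal J(e_I,I)^{-1}.\]
Summing over the cells with \eqref{eq.piece} proves (a).

In case (b), \eqref{eq.piece} says that $\#E_I\le Ce^{(2-\alpha)j}$ if $I=I(k,j)$, and that $\#E_I\le Ce^{|I|}$ if $I$ is a gap. For small $c_0$, the $c_0e^{-T}$-neighborhood of a cell lies in $\mathcal B_{3\varrho}(y,J)$, which has measure $O(e^{-|J|})$. Multiplying by the number of cells proves (b).\qed

\section{Proof of the averaging lemma}\label{app.average}

We prove Lemma \ref{lem.average}. Put $\nu'_W=\Theta(\one_\D\,p)$, so that $\nu_W=\Theta\nu'_W$. Let $B$ be a ball of small radius $r$ in $S^*\M$. An orbit segment of length $2t_0$ spends a time $O(r)$ in $B$. If a point $z\in\D$ reaches $B$ in a time $|t|\le t_0$, then all the points that do so lie in $\mathsf T(z,Cr)$. By the definition of $\D$,
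\begin{equation}\label{eq.frostman}
\nu'_W(B)\le Cr^{2d-1-\alpha}.
\end{equation}
This extends to all radii, with $C$ depending on $j_0$. For a positive measure $\sigma$ on $S^*\M$ and $0<s\le1/2$, one has the energy inequality
\begin{equation}\label{eq.energy}
\|\sigma\|_{H^{-s}}^2\le C\iint\dist(z,z')^{2s-(2d-1)}\,\dd\sigma(z)\dd\sigma(z').
\end{equation}
Fix $s\in(\alpha/2,1/2)$. By \eqref{eq.frostman} and \eqref{eq.energy}, the measures $\nu'_W$ are bounded in $H^{-s}(S^*\M)$. Along a subsequence they converge, weakly as measures and weakly in $H^{-s}$, to a measure $\nu'$ that satisfies \eqref{eq.frostman}. Put $\nu=\Theta\nu'$.

For a smooth weight $w(t,z)$ supported in $|t|<t_0$, consider the ray transform
\[\mathcal R_wV(z)=\int w(t,z)\,V(\pi G^tz)\,\dd t.\]
The operator $\mathcal R_w^*\mathcal R_w$ has the form $V\mapsto\int_{S_x\M}\int\widetilde w(t,x,\omega)V(\exp_xt\omega)\,\dd t\,\dd\omega$, with $\widetilde w$ smooth and supported below the injectivity radius. Such an operator is pseudodifferential of order $-1$ \cite{FSU08}. Hence $\mathcal R_w$ maps $H^{-1/2}(\M)$ to $L^2(S^*\M)$. A derivative of $\mathcal R_wV$ is a finite sum of transforms of the same kind, applied to $V$ and to its first derivatives. So $\mathcal R_w$ also maps $H^{1/2}$ to $H^1$. By interpolation it maps $L^2(\M)$ to $H^{1/2}(S^*\M)$. It follows that $\mathcal R_w^*$ is bounded from $H^{-1/2}$ to $L^2$, and compact from $H^{-s}$ to $L^2$.

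Take $w(t,z)=\theta(t)b(G^tz)$. The density of $\pi_*(b\,\nu_W)$ is $\mathcal R_w^*\nu_W'$. It converges in $L^2$ to $\mathcal R_w^*\nu'$, which is the density of $\pi_*(b\,\nu)$. The case $b=1$ shows that $\pi_*\nu$ is absolutely continuous, and this gives the disintegration $\nu=\int\nu_x\,\dd\mu(x)$.

Finally, let $\M$ be a hyperbolic surface. Let $U$ be a small disc whose $t_0$-neighborhood $U'$ is an embedded disc. Lift $U'$ to $\mathbb H^2$, and let $\vartheta(z)\in\partial\mathbb H^2$ be the forward endpoint of the geodesic through $z\in S^*U'$. For an arc $E$, let $\nu'_E$ be the restriction of $\nu'$ to $\vartheta^{-1}(E)$. Since $\vartheta$ is constant along orbits, $\Theta\nu'_E$ agrees over $U$ with the restriction of $\nu$ to $\vartheta^{-1}(E)$. We apply \eqref{eq.energy} with $s=1/2$ and sum over a partition of the circle into arcs:
\[\int_U\sum_{\xi\in S^*_x\M}\nu_x(\{\xi\})^2\,\dd\mu(x)\le\sum_E\int_U\nu_x(\vartheta^{-1}E)^2\,\dd\mu(x)\le C\sum_E\iint\frac{\dd\nu'_E(z)\,\dd\nu'_E(z')}{\dist(z,z')^2}.\]
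The exponent in \eqref{eq.frostman} is $3-\alpha>2$. So $\dist^{-2}$ is integrable for $\nu'\otimes\nu'$, and the level sets of $\vartheta$, which are smooth surfaces, are $\nu'$-null. By dominated convergence, the right-hand side tends to $0$ with the mesh of the partition. Hence $\nu_x$ has no atom for almost every $x$.\qed

\end{document}
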